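\documentclass[twoside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Smooth Extensions]{Smooth functions on subspaces of Banach spaces need not extend}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a closed subspace of a real Banach space $X$. If $X^*$ is separable, then every
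$C^1$ function on $Y$ extends to a $C^1$ function on $X$, by a theorem of Azagra, Fry and Keener.
We show that this fails for general separable $X$: there is a copy of $\ell_2$ in $C[0,1]$
whose squared norm has no Fr\'echet differentiable extension, not even locally.
Among the spaces with separable dual and the weak Banach--Saks property, the subspaces of $c_0$
are, up to isomorphism, exactly those whose $C^1$ functions extend to all separable superspaces.
We also find, for each $1\le k\le\infty$, a $C^k$ function on $c_0$ without a $C^k$ extension
to any neighborhood of $0$ in $\ell_\infty$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a real Banach space, $Y$ a closed subspace of $X$, and $1\le k\le\infty$.
The pair $(Y,X)$ is said to have the \emph{$C^k$ extension property} if every $C^k$ function
$f:Y\to\R$ is the restriction of a $C^k$ function $F:X\to\R$. Differentiability is always
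understood in the sense of Fr\'echet. The property is obvious when $Y$ is complemented, and the
\emph{smooth extension problem} asks when it holds in general. In 1978, Aron and Berner \cite{AB}
studied the holomorphic version of the problem, and extended polynomials and germs of holomorphic
functions from a Banach space to its bidual. In 1989, Zizler \cite{Z} showed that G\^ateaux smooth
norms need not extend to G\^ateaux smooth norms. In 2010, Azagra, Fry and Keener \cite{AFK} proved that
$(Y,X)$ has the $C^1$ extension property whenever $X^*$ is separable. Their theorem was carried over
by Jim\'enez-Sevilla and S\'anchez-Gonz\'alez \cite{JS} to all $X$ on which Lipschitz functions can be
uniformly approximated by $C^1$ functions with comparable Lipschitz constants. In 2013, Choi, H\'ajek and Lee
\cite{CHL} extended functions with uniformly continuous derivatives to the bidual.
A survey of the problem is given in the introduction of \cite{AFK}; for extensions from more
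general subsets, see \cite{At,JZ}.

For $k\ge2$ there is a well-known linear obstruction, cf. \cite{AFK}. If $Y$ is a Hilbert space and
$\|y\|^2$ has a $C^2$ extension, then the second derivative of this extension at $0$ produces a
projection of $X$ onto $Y$. Arguments of this kind say nothing in two basic cases. The first is
$k=1$, where derivatives extend by the Hahn--Banach theorem. The proofs in \cite{AFK,JS} rely on smooth
partitions of unity on $X$, which do not exist on $C[0,1]$, but to our knowledge no pair without the
$C^1$ extension property was known. The second is the pair $(c_0,\ell_\infty)$, where all polynomials
extend. We answer the problem negatively in both cases.

If $U\subseteq X$ is open, then an \emph{extension of $f$ to $U$} will mean a function on $U$ that agrees with $f$
on $U\cap Y$.

\begin{mtheorem}\label{thm:main}\mbox{}
\begin{itemize}
\item[(a)] There is a subspace $Y$ of $C[0,1]$, isometric to $\ell_2$, such that the polynomial
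$f(y)=\|y\|^2$ has no differentiable extension to any open subset of $C[0,1]$ that meets $Y$.
\item[(b)] Let $Y$ have a separable dual and the weak Banach--Saks property. Then $(Y,X)$ has the
$C^1$ extension property for all separable $X\supseteq Y$ if and only if $Y$ is isomorphic to a
subspace of $c_0$.
\item[(c)] For every $1\le k\le\infty$ there is a $C^k$ function on $c_0$ that has no $C^k$ extension
to any open neighborhood of $0$ in $\ell_\infty$.
\end{itemize}
\end{mtheorem}

Recall that $Y$ has the \emph{weak Banach--Saks property} if each weakly null sequence in $Y$ has a
subsequence whose arithmetic means converge in norm. Thus (b) applies to all separable superreflexive
spaces and to all subspaces of $c_0$. The new implication in (b) is the ``only if'' part, which is
a nonlinear converse to Sobczyk's theorem. When nonseparable superspaces are admitted, no
infinite-dimensional space in this class survives.

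\begin{corollary}\label{cor:main}
Let $Y$ be an infinite-dimensional closed subspace of $\ell_\infty$ with a separable dual and the weak
Banach--Saks property. Then $(Y,\ell_\infty)$ fails the $C^1$ extension property.
\end{corollary}

Our results for $k=1$ come from a single mechanism. By theorems of Kurzweil \cite{Ku} and of Leach and
Whitfield \cite{LW}, there is no differentiable bump function on $C[0,1]$: one can travel far in this
space while a given differentiable function hardly changes. Such a path will usually leave a
prescribed subspace. The point of this paper is to steer it so that it ends close to the subspace. For $c_0$ we obtain
the following.

\begin{itemize}
\item[] {\bf Theorem \ref{thm:c0flat}.}
\emph{Let $F$ be differentiable on an open subset of $\ell_\infty$ containing $Q=\{x:0\le x\le1\}$,
and Lipschitz on $Q$. Then
\[
\inf\{|F(y)-F(0)|:y\in Q\cap c_0,\ \|y\|=1\}=0.
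\]}
\end{itemize}

For $k\ge2$ we use instead a uniqueness statement, which is a nonlinear form of the fact that $c_0$
is not complemented in $\ell_\infty$. Here $e_B$ denotes the indicator function of $B$.

\begin{itemize}
\item[] {\bf Proposition \ref{prop:rigid}.}
\emph{Let $D$ have a bounded, uniformly continuous derivative on $U=\{x\in\ell_\infty:\|x\|<\rho\}$,
and let $D$ vanish on $U\cap c_0$. Then there is an infinite set $B\subseteq\N\setminus\{1\}$ with
$D(\alpha e_1+\beta e_B)=0$ for all $|\alpha|,|\beta|<\rho$.}
\end{itemize}

Section \ref{sec:prelim} lists the results that we quote. Section \ref{sec:c0} contains the basic
variational lemma and the proof of Theorem \ref{thm:main}(c). The same lemma is then applied to
separable spaces in Section \ref{sec:sep}, where we prove parts (a) and (b) and Corollary~\ref{cor:main}.
Unexplained terminology can be found in \cite{DGZ,LT}.

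\section{Smooth functions and weakly null trees}\label{sec:prelim}

We write $\N=\{1,2,\ldots\}$, and $B_Y$ for the closed unit ball of $Y$. The following three
theorems will be used as they stand.

\begin{theorem}[Ekeland, \protect\cite{E}]\label{thm:ekeland}
Let $\Phi$ be a continuous function, bounded below, on a complete metric space $(T,d)$. For all
$t_0\in T$ and $\eta>0$ there is some $t\in T$ with $\Phi(t)\le\Phi(t_0)$ and
$\Phi(s)\ge\Phi(t)-\eta\, d(s,t)$ for all $s\in T$.
\end{theorem}

\begin{theorem}[Azagra, Fry, Keener, \protect\cite{AFK}]\label{thm:afk}
If $X^*$ is separable, then $(Y,X)$ has the $C^1$ extension property for every closed subspace $Y$ of $X$.
\end{theorem}

\begin{theorem}[Sobczyk, \protect\cite{So}]\label{thm:sobczyk}
If $X$ is separable, then every bounded operator from a closed subspace of $X$ into $c_0$ extends to a
bounded operator from $X$ into $c_0$.
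\end{theorem}

A norm $N$ is \emph{locally uniformly rotund} (LUR) if
\[
2N(y)^2+2N(y_n)^2-N(y+y_n)^2\to0 \mbox{\quad implies\quad} y_n\to y.
\]
Hilbert norms are LUR. If $Y^*$ is separable, then $Y$ has an equivalent norm $N$ that is both LUR and
differentiable away from $0$, and $N^2$ is then a $C^1$ function on $Y$, cf. \cite[Chapter~II]{DGZ}.

Let $\N^{<\omega}$ be the set of finite sequences in $\N$. For $a\in\N^{<\omega}$ and $n\in\N$, the
sequence obtained by appending $n$ to $a$ is denoted by $(a,n)$.

\begin{definition}\mbox{}
\begin{itemize}
\item[(a)] A sequence $(g_n)$ in $Y$ is \emph{uniformly weakly null} if for each $\tau>0$ there is some
$m\in\N$ such that every $\varphi\in B_{Y^*}$ satisfies $|\varphi(g_n)|>\tau$ for at most $m$ indices~$n$.
\item[(b)] Let $(g_a)$ be a family in $Y$, indexed by the nonempty $a\in\N^{<\omega}$. Write $y_a$ for the
sum of the $g_b$ over all nonempty initial segments $b$ of $a$, including $a$ itself; thus $y_\emptyset=0$.
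For $\sigma>0$, we call $(g_a)$ a \emph{$\sigma$-tree} if $\|g_a\|\le\sigma$ for all $a$, and every infinite sequence in
$\N$ has an initial segment $a$ with $\|y_a\|>1$.
\item[(c)] A $\sigma$-tree is \emph{(uniformly) weakly null} if the sequence $(g_{(a,n)})_{n\in\N}$ is
(uniformly) weakly null for every $a\in\N^{<\omega}$.
\end{itemize}
\end{definition}

\begin{example}\label{ex:hilbert}
Let $(u_a)$ be an orthonormal family in $\ell_2$ and $g_a=\sigma u_a$. Then $\|y_a\|=\sigma\sqrt{l}$
for $a$ of length $l$. By Bessel's inequality, $(g_a)$ is a uniformly weakly null $\sigma$-tree.
\end{example}

This example suffices for Theorem \ref{thm:main}(a). For part (b) we need two further results.
The first is the contrapositive of \cite[Theorem~3.2]{Ka}, combined with \cite[Lemma~3.1]{Ka}. It rests
on work of Godefroy, Kalton and Lancien \cite{GKL}.

\begin{theorem}[Kalton, \protect\cite{Ka}]\label{thm:kalton}
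Let $Y$ be a separable Banach space that contains no copy of $\ell_1$ and is not isomorphic to a subspace
of $c_0$. Then $Y$ contains a weakly null $\sigma$-tree for every $\sigma>0$.
\end{theorem}

\begin{theorem}[Mercourakis, \protect\cite{M}; see also \protect\cite{LRT}]\label{thm:merc}
In a Banach space with the weak Banach--Saks property, every weakly null sequence has a uniformly weakly
null subsequence.
\end{theorem}

\section{Extensions from $c_0$ to $\ell_\infty$}\label{sec:c0}

This section deals with differentiable functions on $\ell_\infty$ and on its subspaces. The following
notation stays in force for the rest of the paper.

\begin{notation}
We regard $\ell_\infty$ as an algebra and a lattice of functions on $\N$. The indicator function of
$A\subseteq\N$ is $e_A$, and $e_i=e_{\{i\}}$. Let
\[
Q=\{x\in\ell_\infty:0\le x\le1\}\mbox{\quad and\quad}T=\{t\in C[0,1]:0\le t\le1\}.
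\]
Fix an enumeration $(q_n)$ of the rational numbers in $[0,1]$.
\end{notation}

\subsection{A variational lemma}

We want to raise a point of $\ell_\infty$ on one member of a given sequence of sets, at almost no cost for a
given function. In exchange we allow the other members to be raised by uncontrolled amounts.

\begin{definition}
A sequence $\E=(E_n)$ of subsets of $\N$ has \emph{finite order} if there is some $m\in\N$ such that each
$i\in\N$ lies in $E_n$ for at most $m$ indices $n$. For such $\E$ define $V_\E:T\to Q$ by
\[
V_\E(t)(i)=\max\big(\{0\}\cup\{t(q_n):i\in E_n\}\big).
\]
\end{definition}

The map $V_\E$ is $1$-Lipschitz and $V_\E(0)=0$. In particular, the set $V_\E(T)$ is separable.
The next proof adapts the argument of \cite{LW} to this nonlinear map. The use of Ekeland's principle
in such arguments goes back to Ekeland and Lebourg \cite{EL}.

\begin{lemma}\label{lem:key}
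Let $\E=(E_n)$ have finite order, let $X$ be a closed subspace of $\ell_\infty$, and let $G$ be
differentiable on an open subset of $X$ that contains $V_\E(T)$. Then for every $\eps>0$ there is some
$w\in V_\E(T)$ such that $|G(w)-G(0)|<\eps$, and $w=1$ on $E_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Write $V=V_\E$, let $m$ witness the finite order of $\E$, and put $\eta=\eps/9$. Apply
Theorem~\ref{thm:ekeland} to
\[
\Phi(t)=|G(V(t))-G(0)|-8\eta\|t\|
\]
and $t_0=0$. We obtain $t\in T$ with $\Phi(t)\le0$ and
\begin{align}\label{eq:ekeland}
\Phi(s)\ge\Phi(t)-\eta\|s-t\|\mbox{\quad for all }s\in T.
\end{align}

We claim that $\|t\|=1$. Suppose $\|t\|<1$, and let $\mu=G'(V(t))\in X^*$. Choose
$0<\delta<1-\|t\|$ so small that
\begin{align}\label{eq:frechet}
|G(V(t)+v)-G(V(t))-\mu(v)|\le\eta\delta\mbox{\quad for all }v\in X\mbox{ with }\|v\|\le\delta,
\end{align}
and choose $r\in\N$ with $m\|\mu\|\le r\eta$. The set where $t>\|t\|-\delta/2$ is nonempty and open in
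$[0,1]$, so it contains the pairwise disjoint supports of functions $p_1,\ldots,p_r\in T$ of norm $1$. Put
\[
t_j=t+\delta p_j\in T\mbox{\quad and\quad}v_j=V(t_j)-V(t)\in X.
\]
Then $\|t_j\|\ge\|t\|+\delta/2$ and $\|v_j\|\le\delta$.

If $v_j(i)\ne0$, then $p_j(q_n)\ne0$ for some $n$ with $i\in E_n$. Different $j$ require different $n$,
so at most $m$ of the $v_j$ are nonzero at any given $i$. Hence $\|\sum_j\pm v_j\|\le m\delta$ for all
choices of signs, and
\[
\sum_{j=1}^r|\mu(v_j)|\le m\delta\|\mu\|\le r\eta\delta.
\]
Pick $j$ with $|\mu(v_j)|\le\eta\delta$. Then \eqref{eq:frechet} gives
\[
\Phi(t_j)\le\Phi(t)+2\eta\delta-4\eta\delta<\Phi(t)-\eta\|t_j-t\|,
\]
contrary to \eqref{eq:ekeland}.

So $\|t\|=1$, and $\Phi(t)\le0$ yields $|G(V(t))-G(0)|\le8\eta<\eps$. By continuity, the strict inequality
persists for $t'=\min(1,\lambda t)$ if $\lambda>1$ is close enough to $1$. The function $t'$ equals $1$ on
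a nonempty open set, hence at $q_n$ for infinitely many $n$. Take $w=V(t')$.
\end{proof}

\subsection{The case $k=1$}

We will build one staircase function $z\in\ell_\infty$ that can be approached at almost no cost from two
points of $c_0$: from $0$, and from an initial part of $z$ that already has norm $1$.

\begin{theorem}\label{thm:c0flat}
Let $F$ be differentiable on an open subset of $\ell_\infty$ containing $Q$, and Lipschitz on $Q$. Then
\[
\inf\{|F(y)-F(0)|:y\in Q\cap c_0,\ \|y\|=1\}=0.
\]
\end{theorem}

\begin{proof}
Let $L$ be a Lipschitz constant for $F$ on $Q$. Fix $d\in\N$ and put $h=1/d$. For $n\ge0$, let $S_n$ be the
finite set of all $y\in Q$ that have values in $\{0,h,2h,\ldots,1\}$ and vanish at all $i>n$. Thus
$S_0=\{0\}$. For $A\subseteq\N$ write $A/n=\{i\in A:i>n\}$.

We construct infinite sets $\N=A_0\supseteq A_1\supseteq\ldots\supseteq A_d$ and, for $1\le l\le d$,
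$n\in A_l\cup\{0\}$ and $y\in S_n$, elements $w_l(n,y)\in\ell_\infty$ with
\begin{align}\label{eq:sandwich}
e_{A_l/n}\le w_l(n,y)\le e_{A_{l-1}/n},
\end{align}
such that the points $x_l(n,y)=y+h\sum_{j=1}^lw_j(n,y)$ satisfy
\begin{align}\label{eq:cost}
|F(x_l(n,y))-F(x_{l-1}(n,y))|\le h^2.
\end{align}
Here $x_0(n,y)=y$. All these points lie in $Q$, because $y$ vanishes after $n$ while the $w_j(n,y)$ vanish
up to $n$.

Suppose that $l\le d$ and that the construction is complete up to $l-1$. Let $n\in A_{l-1}\cup\{0\}$ and $y\in S_n$, and let
$B\subseteq A_{l-1}/n$ be infinite. For $0\le w\le e_B$ we have $x_{l-1}(n,y)+hw\in Q$. So
Lemma~\ref{lem:key} applies to $G(w)=F(x_{l-1}(n,y)+hw)$ and the sequence of all one-element subsets of $B$.
It provides an infinite set $B'\subseteq B$ and an element $w_l(n,y)$ such that
$e_{B'}\le w_l(n,y)\le e_B$ and \eqref{eq:cost} holds.

Now we diagonalize, as in the usual proof of Ramsey's theorem. Let $n_0=0$ and $B_{-1}=A_{l-1}$. Given $n_p$
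and $B_{p-1}$, start with the set $B_{p-1}/n_p$ and apply the previous paragraph, with $n=n_p$, to the finitely
many $y\in S_{n_p}$ in turn, each time shrinking the current set. Call the resulting infinite set $B_p$, and let
$n_{p+1}=\min B_p$. Put $A_l=\{n_1,n_2,\ldots\}$. Since $A_l/n_p\subseteq B_p$ for all $p\ge0$, we have
\eqref{eq:sandwich}. This finishes the construction.

Let $z=h\sum_{l=1}^de_{A_l}\in Q$. Take any $n\in A_d\cup\{0\}$, and let $y\in S_n$ agree with $z$ at all $i\le n$.
Then $z=y+h\sum_{l=1}^de_{A_l/n}$. The sets $A_{l-1}\setminus A_l$ are pairwise disjoint, so \eqref{eq:sandwich} gives
\[
0\le x_d(n,y)-z\le h\sum_{l=1}^de_{A_{l-1}\setminus A_l}\le h.
\]
Together with \eqref{eq:cost} this shows
\[
|F(z)-F(y)|\le Lh+dh^2=(L+1)h.
\]
For $n=0$ we have $y=0$. For $n\in A_d$, the element $y$ is finitely supported and $y(n)=1$. Comparing
the two cases, we get $y\in Q\cap c_0$ with $\|y\|=1$ and $|F(y)-F(0)|\le2(L+1)/d$.
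\end{proof}

\begin{corollary}\label{cor:c0norm}
If $N$ is an equivalent norm on $c_0$, then $N^2$ has no $C^1$ extension to any open neighborhood of $0$
in $\ell_\infty$.
\end{corollary}

\begin{proof}
Such an extension $F$ would be Lipschitz near $0$. For small $\rho>0$, Theorem~\ref{thm:c0flat} would then
apply to $x\mapsto F(\rho x)$. But $N(\rho y)^2$ is bounded away from $0$ on the unit sphere of $c_0$.
\end{proof}

Choosing $N$ differentiable away from $0$, we obtain Theorem \ref{thm:main}(c) for $k=1$.

\subsection{The case $k\ge2$}

A $C^2$ extension has a Lipschitz derivative near $0$. We show that this determines it on some plane not
contained in $c_0$. The first lemma is a form of H\'ajek's theorem \cite{H} that uniformly smooth functions
on the ball of $c_0$ are weakly sequentially continuous. We include a short proof of the version that we need.

\begin{lemma}\label{lem:hajek}
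Let $G$ be differentiable on an open subset of $c_0$ containing $Q\cap c_0$, and let $G'$ be bounded and
uniformly continuous on $Q\cap c_0$. Then
\[
\inf_{i\in\N}|G(e_i)-G(0)|=0.
\]
\end{lemma}

\begin{proof}
Let $L$ be a bound and $\omega$ the modulus of continuity of $G'$ on $Q\cap c_0$. Fix $d\in\N$, and put $h=1/d$
and $\gamma=h^2+h\,\omega(h)$. We prove by induction on $l=0,\ldots,d$ that for every $m\in\N$ there are a set
$I\subseteq\N$ of size $m$ and a finitely supported $x$ such that $0\le x\le lh$, $x=lh$ on $I$, and
\begin{align}\label{eq:twopaths}
|G(x)-G(0)|\le l\gamma,\qquad|G(x\vee e_i)-G(e_i)|\le l\gamma\mbox{\quad for all }i\in I.
\end{align}

For $l=0$ take $x=0$. Suppose the statement holds for some $l<d$, and let $m$ be given. Choose $M>m$ with
$Lm^2\le(M-1)h$, and take $I$ and $x$ for $l$ and $M$. The functionals $\mu=G'(x)$ and $\mu_i=G'(x\vee e_i)$
have $\ell_1$-norm at most $L$. Hence the average of
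\[
\sum_{j\in J}|\mu(e_j)|+\sum_{i,j\in J,\ i\ne j}|\mu_i(e_j)|
\]
over all $m$-element sets $J\subseteq I$ is at most
\[
\frac mM\,L+\frac{m(m-1)}{M(M-1)}\,ML\le\frac{Lm^2}{M-1}\le h.
\]
Fix a set $J$ for which the sum is at most $h$, and let $x'=x+he_J$. For $i\in J$ we have
$x'\vee e_i=(x\vee e_i)+he_{J\setminus\{i\}}$. By the mean value theorem, $|G(x')-G(x)|\le\gamma$ and
$|G(x'\vee e_i)-G(x\vee e_i)|\le\gamma$. So $J$ and $x'$ are as required for $l+1$.

For $l=d$ and $i\in I$ we have $x\vee e_i=x$. Then \eqref{eq:twopaths} gives
$|G(e_i)-G(0)|\le2(h+\omega(h))$, and this bound tends to $0$ as $d\to\infty$.
\end{proof}

Next we use an almost disjoint family, as in Whitley's proof \cite{W} that $c_0$ is not complemented in
$\ell_\infty$. Since we cannot add up values of a nonlinear function, the family is taken from an infinitely
branching tree.

\begin{proposition}\label{prop:rigid}
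Let $D$ have a bounded, uniformly continuous derivative on $U=\{x\in\ell_\infty:\|x\|<\rho\}$,
and let $D$ vanish on $U\cap c_0$. Then there is an infinite set $B\subseteq\N\setminus\{1\}$ with
$D(\alpha e_1+\beta e_B)=0$ for all $|\alpha|,|\beta|<\rho$.
\end{proposition}

\begin{proof}
Fix an injection $\iota:\N^{<\omega}\to\N\setminus\{1\}$. For $\xi\in\N^\N$, let $\xi|l$ be its initial
segment of length $l$, and let $B_\xi=\{\iota(\xi|l):l\ge0\}$. For rational numbers
$\alpha,\beta\in(-\rho,\rho)$ and $\eps>0$ consider
\[
Z=\{\xi\in\N^\N:|D(\alpha e_1+\beta e_{B_\xi})|\ge\eps\}.
\]

We claim that $\{\xi|l:\xi\in Z\}$ is finite for every $l$. Otherwise take the least $l\ge1$ for which it is
infinite. Then there are $\xi_1,\xi_2,\ldots\in Z$ with the same initial segment of length $l-1$ and with
pairwise distinct $l$-th terms. So $B_{\xi_i}=R\cup P_i$, where $R$ is finite and the sets $R,P_1,P_2,\ldots$
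are pairwise disjoint. The function
\[
G(x)=D\Big(\alpha e_1+\beta e_R+\beta\sum_{i\in\N}x(i)e_{P_i}\Big)
\]
is defined on an open neighborhood of $B_{c_0}$ in $c_0$ and satisfies the hypotheses of Lemma~\ref{lem:hajek}.
However, $G(0)=0$ since $R$ is finite, while $|G(e_i)|\ge\eps$ for all $i$. This contradiction proves the claim.

Enumerate the countably many sets $Z$ as $Z_1,Z_2,\ldots$\,. By the claim there is some $\xi$ such that, for each
$l$, the $l$-th term of $\xi$ differs from the $l$-th term of every member of $Z_l$. Then $\xi$ lies in none of the
sets $Z_l$. Since $D$ is continuous, $B=B_\xi$ is as required.
\end{proof}

It remains to find a function whose natural extension is singular on all of these planes.

\begin{theorem}\label{thm:higher}
For every $2\le k\le\infty$ there is a $C^k$ function on $c_0$ that has no $C^k$ extension to any open
neighborhood of $0$ in $\ell_\infty$.
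\end{theorem}

\begin{proof}
Fix $\theta\in C^\infty(\R)$ with compact support in $(1,2)$ and $\theta(3/2)=1$. For $j\in\N$, let $k_j=k$ if $k$
is finite, and $k_j=j+1$ otherwise. For $j\ge1$ and $n\ge2$ define $f_{j,n}:\ell_\infty\to\R$ by
\[
f_{j,n}(x)=2^{-nk_j}\,\theta(2^nx(1))\,\theta(2^jx(n)).
\]
Every derivative of $f_{j,n}$ is bounded. By the Leibniz rule there are constants $M_j\ge1$, independent of $n$, with
\begin{align}\label{eq:bounds}
\|f_{j,n}^{(m)}(x)\|\le M_j\,2^{-n(k_j-m)}\mbox{\quad for all }x\in\ell_\infty\mbox{ and }0\le m\le k_j.
\end{align}
Put $\lambda_j=2^{-j}/M_j$ and $\widetilde f=\sum_{j,n}\lambda_jf_{j,n}$. Since $k_j\ge2$, this series and the series
of first derivatives converge absolutely and uniformly. Hence $\widetilde f$ has a bounded, uniformly continuous
derivative on $\ell_\infty$. Let $f$ be the restriction of $\widetilde f$ to $c_0$.

We check that $f$ is $C^k$. Each point of $c_0$ has a neighborhood on which $|x(n)|<2^{-j}$ for all $n$ beyond
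some fixed index. So the sum $f_j=\sum_nf_{j,n}$ is locally finite on $c_0$, and $f_j$ is $C^\infty$ there. Its terms
have disjoint supports, whence $\|f_j^{(m)}\|\le M_j$ on $c_0$ for $m\le k_j$ by \eqref{eq:bounds}. For each finite $m\le k$
we have $k_j\ge m$ for almost all $j$. Thus $f=\sum_j\lambda_jf_j$ is $C^m$.

Suppose that $F$ is a $C^k$ extension of $f$ to a neighborhood of $0$. On some ball $\{x:\|x\|<\rho\}$, the derivative
$F'$ is bounded and Lipschitz. Let $B$ be the set given by Proposition~\ref{prop:rigid} for $D=F-\widetilde f$. Choose $j$
with $\beta=\frac32\,2^{-j}<\rho$. Then $\theta(2^j\beta)=1$, and $\theta(2^i\beta)=0$ for $i\ne j$. For $|\alpha|<\rho$
it follows that
\[
\psi(\alpha):=F(\alpha e_1+\beta e_B)=\lambda_j\sum_{n\in B}2^{-nk_j}\theta(2^n\alpha).
\]
The function $\psi$ is $C^{k_j}$ and vanishes for $\alpha\le0$, so $\psi^{(k_j)}(0)=0$. Now pick $s\in(1,2)$ with
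$\theta^{(k_j)}(s)\ne0$. For all large $n\in B$ we have
\[
\psi^{(k_j)}(2^{-n}s)=\lambda_j\,\theta^{(k_j)}(s).
\]
As $B$ is infinite, this contradicts the continuity of $\psi^{(k_j)}$ at $0$.
\end{proof}

Corollary \ref{cor:c0norm} and Theorem \ref{thm:higher} together prove Theorem \ref{thm:main}(c).

\section{Extensions to separable spaces}\label{sec:sep}

By Theorem \ref{thm:sobczyk}, the space $c_0$ is complemented in every separable superspace, so it cannot yield a
separable example. The trees of Section \ref{sec:prelim} will take its place. Parts (a) and (b) of
Theorem \ref{thm:main} will be deduced from the following statement.

\begin{theorem}\label{thm:sep}
Let $Y$ be a separable Banach space that contains a uniformly weakly null $\sigma$-tree for every $\sigma>0$. Then $Y$
is isometrically contained in a separable Banach space $X$ with the following property: if $N$ is any equivalent LUR
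norm on $Y$, then $N^2$ has no differentiable extension to any open subset of $X$ that meets $Y$.
\end{theorem}

Given a differentiable function on $X$, we will move two points at once. One follows a branch of a tree in $Y$.
The other stays close to it in $X$, and the function is almost constant along its route.

\subsection{Step 1: Constructing $X$}\mbox{}\medskip

Let $Y$ be as in Theorem \ref{thm:sep}, and identify it isometrically with a subspace of $\ell_\infty$.

\begin{notation}
For each rational $\sigma\in(0,1)$ fix a uniformly weakly null $\sigma$-tree $(g^\sigma_a)$ in $Y$, with partial sums
$y^\sigma_a$. For $a\in\N^{<\omega}$ and rational $\tau>0$, let $\E(\sigma,a,\tau)$ be the sequence of sets
\[
E_n=\{i\in\N:|g^\sigma_{(a,n)}(i)|>\tau\}\qquad(n\in\N).
\]
\end{notation}

The coordinate functionals have norm at most $1$ on $Y$. Therefore each of these countably many sequences has finite order.

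\begin{definition}
Let $X$ be the closed subalgebra of $\ell_\infty$ generated by $1$, by $Y$, and by the sets $V_\E(T)$ for all
$\E=\E(\sigma,a,\tau)$.
\end{definition}

The generating set is separable, and hence so is $X$.

\subsection{Step 2: Localizing the extension}\mbox{}\medskip

A differentiable function need not be locally Lipschitz. Baire's theorem supplies a sufficient substitute.

\begin{lemma}\label{lem:baire}
Let $F$ be differentiable on an open set $U\subseteq X$ that meets $Y$. Then there are $b\in U\cap Y$ and
$\rho,r,L>0$ such that
\[
H(x)=F(b+\rho x)-F(b)-\rho F'(b)(x)
\]
is defined and differentiable on $W_r=\{x\in X:\operatorname{dist}(x,2B_Y)<r\}$, and
\begin{align}\label{eq:lip}
|H(x)-H(y)|\le L\|x-y\|\mbox{\quad for all }y\in2B_Y\mbox{ and }x\in X\mbox{ with }\|x-y\|<r.
\end{align}
\end{lemma}

\begin{proof}
For $m\in\N$, let $C_m$ be the set of those $y\in Y$ for which every $x\in X$ with $\|x-y\|<1/m$ lies in $U$ and
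satisfies $|F(x)-F(y)|\le m\|x-y\|$. These sets are closed in $Y$ since $F$ is continuous, and they cover $U\cap Y$
since $F$ is differentiable. So some $C_m$ contains a ball $b+2\rho B_Y$. Take $r=1/(m\rho)$ and
$L=\rho(m+\|F'(b)\|)$.
\end{proof}

\subsection{Step 3: Following a branch}\mbox{}\medskip

Before each move along the tree, we use Lemma \ref{lem:key} to erase the difference between our two points on those
coordinates where the move is not negligible. On all other coordinates this correction can only decrease the difference.
As a result, the errors do not pile up, however long the branch is.

\begin{proposition}\label{prop:track}
Let $H$ be a differentiable function on $W_r$ that satisfies $H(0)=0$ and \eqref{eq:lip}. Then
\[
\inf\{|H(y)|:y\in Y,\ 1<\|y\|\le2\}=0.
\]
\end{proposition}

\begin{proof}
Fix a rational $\sigma\in(0,1)$ with $2\sigma<r$, and drop the superscript $\sigma$. We construct points $x_l\in X$
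and sequences $a_l\in\N^{<\omega}$ of length $l$, each extending the previous one, such that $y_l:=y_{a_l}$ satisfies
\begin{align}\label{eq:invariant}
\|x_l-y_l\|\le(2-2^{-l})\sigma\mbox{\quad and\quad}|H(x_l)|\le(1-2^{-l})\sigma.
\end{align}
We begin with $a_0=\emptyset$ and $x_0=y_0=0$, and stop as soon as $\|y_l\|>1$.

Suppose that $x_l$ and $a_l$ are given and $\|y_l\|\le1$. Let $\tau=2^{-l-1}\sigma$ and
$\E=(E_n)=\E(\sigma,a_l,\tau)$. Since $X$ is an algebra,
\[
\Lambda(w)=x_l+w\,(y_l-x_l)
\]
defines a continuous affine map $\Lambda:X\to X$. For $w\in X\cap Q$ we have
\[
\|\Lambda(w)-y_l\|=\|(1-w)(x_l-y_l)\|\le2\sigma<r.
\]
Hence $H\circ\Lambda$ is differentiable on the open set $\Lambda^{-1}(W_r)$, which contains $V_\E(T)$.
Lemma~\ref{lem:key} provides $w\in V_\E(T)$ and $n\in\N$ such that $w=1$ on $E_n$ and
\[
|H(\Lambda(w))-H(x_l)|<\tau.
\]
Put $x_{l+1}=\Lambda(w)$ and $a_{l+1}=(a_l,n)$. The second inequality in \eqref{eq:invariant} then holds for $l+1$.
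For the first, we estimate the coordinates of
\[
x_{l+1}-y_{l+1}=(1-w)(x_l-y_l)-g_{(a_l,n)}.
\]

{\bf Case 1:} $i\in E_n$.\\
Here $w(i)=1$, so $|x_{l+1}(i)-y_{l+1}(i)|=|g_{(a_l,n)}(i)|\le\sigma$.

{\bf Case 2:} $i\notin E_n$.\\
Here $|g_{(a_l,n)}(i)|\le\tau$, so $|x_{l+1}(i)-y_{l+1}(i)|\le(2-2^{-l})\sigma+\tau=(2-2^{-l-1})\sigma$.

This establishes \eqref{eq:invariant} for $l+1$. By the definition of a $\sigma$-tree, the construction stops at some
$l\ge1$, and then $1<\|y_l\|\le1+\sigma\le2$. From \eqref{eq:lip} and \eqref{eq:invariant} we conclude
\[
|H(y_l)|\le|H(x_l)|+L\|x_l-y_l\|\le(1+2L)\sigma.
\]
Since $\sigma$ can be taken arbitrarily small, the proposition follows.
\end{proof}

\subsection{Step 4: Conclusion}\mbox{}\medskip

The flatness found in Step 3 is incompatible with local uniform rotundity.

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Suppose that $F$ is a differentiable extension of $f=N^2$ to an open set $U\subseteq X$ that meets $Y$. By
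Lemma~\ref{lem:baire} and Proposition~\ref{prop:track}, there are $b\in U\cap Y$, $\rho>0$ and vectors $v_j\in Y$ with
$\|v_j\|>\rho$ such that
\[
\Delta_j:=f(b+v_j)-f(b)-F'(b)(v_j)\to0.
\]
The restriction of $F'(b)$ to $Y$ is the derivative of the convex function $f$ at $b$. Thus
$F'(b)(v_j)\le2f(b+v_j/2)-2f(b)$, which gives
\[
2\Delta_j\ge2N(b)^2+2N(b+v_j)^2-N(2b+v_j)^2\ge0.
\]
As $N$ is LUR, it follows that $v_j\to0$, a contradiction.
\end{proof}

We can now derive the remaining statements of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Example \ref{ex:hilbert}, Theorem \ref{thm:sep} applies to $Y=\ell_2$ with its usual norm. Embed the resulting
space $X$ isometrically into $C[0,1]$ by the Banach--Mazur theorem. A differentiable extension to an open set
$U\subseteq C[0,1]$ would restrict to a differentiable extension to $U\cap X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
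Let $J:Y\to c_0$ be an isomorphic embedding, let $X\supseteq Y$ be separable, and let $f$ be a $C^1$ function on $Y$.
By Theorem~\ref{thm:sobczyk}, $J$ extends to a bounded operator $\widetilde J:X\to c_0$. By Theorem~\ref{thm:afk},
$f\circ J^{-1}$ extends from $J(Y)$ to a $C^1$ function $g$ on $c_0$. Then $g\circ\widetilde J$ is a $C^1$ extension of $f$.

Conversely, suppose that $Y$ is not isomorphic to a subspace of $c_0$. Since $Y^*$ is separable, $Y$ is separable and
contains no copy of $\ell_1$. Theorem~\ref{thm:kalton} gives a weakly null $\sigma$-tree for each $\sigma>0$.
Working level by level, use Theorem~\ref{thm:merc} to replace the successors of each node by a uniformly weakly null
subsequence, and relabel. Every branch of the new tree is a branch of the old one, so we obtain a uniformly weakly null
$\sigma$-tree. Let $X$ be given by Theorem~\ref{thm:sep}, and let $N$ be an equivalent LUR norm on $Y$ for which $N^2$
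is $C^1$. Then $N^2$ has no $C^1$ extension to $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $N$ be an equivalent LUR norm on $Y$ for which $N^2$ is $C^1$, and suppose that $N^2$ has a $C^1$ extension
$F:\ell_\infty\to\R$. Bounded operators into $\ell_\infty$ extend to any superspace, by the Hahn--Banach theorem applied
to each coordinate.

If $Y$ is not isomorphic to a subspace of $c_0$, take $X$ as in the previous proof and extend the given inclusion
$Y\to\ell_\infty$ to an operator $S:X\to\ell_\infty$. Then $F\circ S$ extends $N^2$ to $X$, contrary to
Theorem~\ref{thm:sep}.

Otherwise there is an isomorphic embedding $J:c_0\to Y$, because every infinite-dimensional closed subspace of $c_0$
contains a copy of $c_0$, cf. \cite[Proposition~2.a.2]{LT}. Extend $J$ to an operator $S:\ell_\infty\to\ell_\infty$.
Then $F\circ S$ extends the square of the equivalent norm $N\circ J$ on $c_0$, contrary to Corollary~\ref{cor:c0norm}.
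\end{proof}

\begin{remark}
The weak Banach--Saks property was used only to pass from weakly null trees to uniformly weakly null ones. We do not know
whether it can be omitted from Theorem \ref{thm:main}(b). Nor do we know whether every $C^\infty$ function on $c_0$ has at
least a $C^1$ extension to $\ell_\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} R.~M. Aron and P.~D. Berner, \emph{A Hahn--Banach extension theorem for analytic mappings},
Bull. Soc. Math. France \textbf{106} (1978), 3--24.

\bibitem{At} C.~J. Atkin, \emph{Extension of smooth functions in infinite dimensions, I: unions of convex sets},
Studia Math. \textbf{146} (2001), 201--226.

\bibitem{AFK} D. Azagra, R. Fry and L. Keener, \emph{Smooth extensions of functions on separable Banach spaces},
Math. Ann. \textbf{347} (2010), 285--297; erratum, Math. Ann. \textbf{350} (2011), 497--500.

\bibitem{CHL} Y.~S. Choi, P. H\'ajek and H.~J. Lee, \emph{Extensions of smooth mappings into biduals and weak continuity},
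Adv. Math. \textbf{234} (2013), 453--487.

\bibitem{DGZ} R. Deville, G. Godefroy and V. Zizler, \emph{Smoothness and Renormings in Banach Spaces},
Pitman Monographs and Surveys in Pure and Applied Mathematics 64, Longman, Harlow, 1993.

\bibitem{E} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{EL} I. Ekeland and G. Lebourg, \emph{Generic Fr\'echet-differentiability and perturbed optimization problems in
Banach spaces}, Trans. Amer. Math. Soc. \textbf{224} (1976), 193--216.

\bibitem{GKL} G. Godefroy, N.~J. Kalton and G. Lancien, \emph{Subspaces of $c_0(\mathbb N)$ and Lipschitz isomorphisms},
Geom. Funct. Anal. \textbf{10} (2000), 798--820.

\bibitem{H} P. H\'ajek, \emph{Smooth functions on $c_0$}, Israel J. Math. \textbf{104} (1998), 17--27.

\bibitem{JS} M. Jim\'enez-Sevilla and L. S\'anchez-Gonz\'alez, \emph{Smooth extension of functions on a certain class of
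non-separable Banach spaces}, J. Math. Anal. Appl. \textbf{378} (2011), 173--183.

\bibitem{JZ} M. Johanis and L. Zaj\'{\i}\v{c}ek, \emph{On $C^1$ Whitney extension theorem in Banach spaces},
J. Math. Anal. Appl. \textbf{532} (2024).

\bibitem{Ka} N.~J. Kalton, \emph{On subspaces of $c_0$ and extension of operators into $C(K)$-spaces},
Q. J. Math. \textbf{52} (2001), 313--328; arXiv:math/9911144.

\bibitem{Ku} J. Kurzweil, \emph{On approximation in real Banach spaces}, Studia Math. \textbf{14} (1954), 214--231.

\bibitem{LW} E.~B. Leach and J.~H.~M. Whitfield, \emph{Differentiable functions and rough norms on Banach spaces},
Proc. Amer. Math. Soc. \textbf{33} (1972), 120--126.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer, Berlin, 1977.

\bibitem{LRT} J. L\'opez-Abad, C. Ruiz and P. Tradacete, \emph{The convex hull of a Banach--Saks set},
J. Funct. Anal. \textbf{266} (2014), 2251--2280.

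\bibitem{M} S. Mercourakis, \emph{On Ces\`aro summable sequences of continuous functions},
Mathematika \textbf{42} (1995), 87--104.

\bibitem{So} A. Sobczyk, \emph{Projection of the space $(m)$ on its subspace $(c_0)$},
Bull. Amer. Math. Soc. \textbf{47} (1941), 938--947.

\bibitem{W} R. Whitley, \emph{Projecting $m$ onto $c_0$}, Amer. Math. Monthly \textbf{73} (1966), 285--286.

\bibitem{Z} V. Zizler, \emph{Smooth extension of norms and complementability of subspaces},
Arch. Math. (Basel) \textbf{53} (1989), 585--589.

\end{thebibliography}

\end{document}
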